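\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\g}{\textsl{g}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\sT}{{\mathscr T}}
\newcommand{\sU}{{\mathscr U}}
\newcommand{\Gal}{{\mathrm{Gal}}}
\newcommand{\Ks}{K^{\mathrm{sep}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[The component group of a torus]{On the component group of the N\'eron model of a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a torus $T$ over a complete discretely valued field with perfect residue field, the component group of the N\'eron model is known to be the module of inertia coinvariants of the cocharacters of $T$. We give a short direct proof. Its main step is an application of Hilbert's Theorem 90 to the function field of $T$, which replaces the resolutions by auxiliary tori and the pro-algebraic groups of earlier proofs.
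\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a complete discretely valued field, $A$ is its valuation ring and $k$ is its residue field, which we assume to be {\it perfect}. We write $F$ for the maximal unramified extension of $K$ inside a separable closure $\Ks$, and we set $\mathcal G=\Gal(\Ks/K)$, $I=\Gal(\Ks/F)$ and $\g=\mathcal G/I=\Gal(\kbar/k)$. Given a $K$-torus $T$, we write $X^{*}(T)$ and $X_{*}(T)$ for its character and cocharacter modules, $\sT$ for its (locally of finite type) N\'eron model over $A$, and $\phi(T)$ for the $\g$-module of connected components of $\sT_{\kbar}$. Xarles \cite{xa} computed $\phi(T)$ from $X^{*}(T)$. Later Bitan \cite[(3.1)]{bit}, for finite $k$, and Bertapelle and Gonz\'alez-Avil\'es \cite[Theorem 1.1]{bga}, for every perfect $k$, identified $\phi(T)$ with the module of coinvariants $X_{*}(T)_{I}$. We give a simpler proof of the latter theorem, in the following explicit form.

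\begin{theorem}\label{main}
Let $L\subset\Ks$ be a finite extension of $F$ which is Galois over $K$ and splits $T$. Let $\pi$ be a uniformizer of $L$ and let $N\colon T(L)\to T(F)$ be the norm. The map which sends a cocharacter $x$ to the component containing the reduction of $N(x(\pi))$ induces an isomorphism of $\g$-modules
\[
\theta_{T}\colon X_{*}(T)_{I}\overset{\sim}{\longrightarrow}\phi(T).
\]
This isomorphism is independent of $L$ and $\pi$ and is functorial in $T$.
\end{theorem}

The proof in \cite{bga} resolves $T$ by two tori with torsion-free component groups. It draws on results of Xarles and of Brahm \cite{bra} about such tori and about exactness properties of N\'eron models. A second proof consists in constructing Kottwitz's homomorphism $T(F)\to X_{*}(T)_{I}$ \cite[\S7]{kott} and then identifying its kernel with the integral points of the identity component $\sT^{0}$. For this see Rapoport \cite[Notes at the end, no.~1]{rap}, on which \cite{hr} relies, and Kaletha and Prasad \cite[Proposition 11.1.1 and Corollary B.8.7]{kp}. The shortest earlier argument that we know occurs in Suzuki's treatment of duality for tori \cite{su1}. There the groups of points receive pro-algebraic structures from the Greenberg functor, and one applies $\pi_{0}$ to an isomorphism given by the norm. The theorem is also a special case of the duality for $1$-motives in \cite{su2}.

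The formula for $\theta_{T}$ is not new: it is the description of Kottwitz's homomorphism by norms \cite[Proposition 11.1.1]{kp}, read backwards. That $\theta_{T}$ is well defined and surjective follows from two standard facts, Lemmas \ref{units} and \ref{norm}. The difficulty is injectivity, which amounts to showing that $\sT^{0}$ is not too large. Our contribution is the proof of this point (Proposition \ref{inj}), which to our knowledge is new. It uses only Hilbert's Theorem 90 and the order of vanishing of a rational function along the special fiber of $\sT^{0}$. The idea of telling components apart by such orders of vanishing is borrowed from the theory of abelian varieties, where it goes back to N\'eron; see Bosch and Lorenzini \cite[\S4]{bl}. As a result, we need no resolution of $T$, no exactness theorem for N\'eron models, no Greenberg functor and no prior construction of Kottwitz's homomorphism. Nor do we need to know beforehand that $\phi(T)$ is finitely generated, or its value for any particular torus.

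The inverse of $\theta_{T}$ is the very isomorphism constructed in \cite{bga} (Remark \ref{same}), so the applications given there are unaffected. For completeness, Section \ref{coh} recalls how the principal one follows.

\begin{theorem}[=Theorem \ref{cohthm}]
If $\mathrm{cd}(k)\leq 1$, then $H^{r}(K,T)$ is canonically isomorphic to $H^{r}(k,X_{*}(T)_{I})$ for every $r\geq 1$, and both groups are zero for $r\geq 3$.
\end{theorem}

\section{Preliminaries}

\subsection{The Setting}
Fix $L$ and $\pi$ as in Theorem \ref{main}; for instance, $L$ may be the compositum of $F$ and the minimal splitting field of $T$. Put $J=\Gal(L/F)$ and $n=|J|$. Let $\OO\subset B$ be the valuation rings of $F\subset L$, and let $v$ be the valuation of $L$ with $v(\pi)=1$, which is $\mathcal G$-invariant. The ring $\OO$ is the strict henselization of $A$, and $B$ is a free $\OO$-module of rank $n$. As $k$ is perfect, the residue field $\kbar$ of $\OO$ is algebraically closed. Hence $L/F$ is totally ramified:
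\begin{equation}\label{ram}
v(F^{*})=n\Z.
\end{equation}

We abbreviate $X_{*}(T)$ to $X$ and write $\langle\chi,x\rangle$ for the perfect $\mathcal G$-invariant pairing between $X^{*}(T)$ and $X$. The group $I$ acts on $X$ through $J$. Since $L$ splits $T$, the map $x\otimes a\mapsto x(a)$ is an isomorphism of $\mathcal G$-modules $X\otimes L^{*}\simeq T(L)$. In these terms the norm is
\begin{equation}\label{N}
N(x(a))=\prod_{\tau\in J}(\tau x)(\tau a).
\end{equation}

Recall that $\sT$ is a smooth separated $A$-group scheme with generic fiber $T$ such that, for every smooth $A$-scheme $Y$, each $K$-morphism $Y_{K}\to T$ extends uniquely to $Y\to\sT$. It exists, and $\sT_{\OO}$ has the same mapping property over $\OO$ \cite[\S10.1, Propositions 6 and 3]{blr}. In particular $T(F)=\sT(\OO)$. The open subgroup scheme $\sT^{0}$ is the union of $T$ and the identity component of the special fiber. By Hensel's lemma $\sT(\OO)\to\sT(\kbar)$ is surjective, so reduction gives a $\mathcal G$-equivariant identification, functorial in $T$,
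\begin{equation}\label{phi}
\phi(T)=T(F)/\sT^{0}(\OO).
\end{equation}
We write $[t]$ for the class of $t\in T(F)$, and we write $\phi(T)$ additively.

\subsection{The Norm Map}

\begin{lemma}\label{units}
If $x\in X$ and $u\in B^{*}$, then $N(x(u))\in\sT^{0}(\OO)$.
\end{lemma}
\begin{proof}
The Weil restriction $\sU=R_{B/\OO}(\G_{m})$ is the open subscheme of $\mathbb A^{n}_{\OO}$ on which the norm form of $B/\OO$ is invertible. Thus it is smooth with connected special fiber, and $\sU(\OO)=B^{*}$. The formula $a\mapsto N(x(a))$ defines an $F$-homomorphism $R_{L/F}(\G_{m})\to T_{F}$, which extends to a homomorphism $\sU\to\sT_{\OO}$ by the mapping property. By connectedness, its image lies in $\sT^{0}_{\OO}$.
\end{proof}

\begin{lemma}\label{norm}
The $J$-module $T(L)$ is cohomologically trivial. In particular, $N\colon T(L)\to T(F)$ is surjective.
\end{lemma}
\begin{proof}
By Lang's theorem, the maximal unramified extension of a complete discretely valued field with perfect residue field is $C_{1}$, hence of dimension $\leq 1$ \cite[II, \S\S3.2--3.3]{segc}. Therefore $L^{*}$ is a cohomologically trivial $J$-module \cite[II, \S3.1, Proposition 5]{segc}. By Nakayama's theorem, the tensor product of a cohomologically trivial module and a torsion-free module is cohomologically trivial \cite[IX, \S5, Theorem 9]{self}. This applies to $X\otimes L^{*}=T(L)$. Finally, the cokernel of $N$ is $\widehat H^{0}(J,T(L))$.
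\end{proof}

\subsection{A Valuation on the Function Field of $T$}
Let $F(T)\subset L(T)$ be the function fields of $T_{F}$ and $T_{L}$. This is a Galois extension with group $J$, and $X^{*}(T)$ is a $J$-submodule of $L(T)^{*}$. For $t\in T(F)$ and $f\in L(T)$, let $t^{*}f$ be the rational function $s\mapsto f(ts)$. Since $t$ is $F$-rational, $t^{*}$ commutes with $J$. For a character $\chi$ we have $t^{*}\chi/\chi=\chi(t)$.

\begin{lemma}\label{val}
The valuation $v$ extends to a valuation $w$ of $L(T)$ such that
\begin{enumerate}
\item[(i)] $w(F(T)^{*})=n\Z$, and
\item[(ii)] $w(t^{*}f/f)=0$ for all $t\in\sT^{0}(\OO)$ and $f\in L(T)^{*}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $B$-scheme $\sT^{0}_{B}$ is smooth, and its fibers, being smooth connected groups, are integral. So its local ring at the generic point $\eta$ of the special fiber is a discrete valuation ring with uniformizer $\pi$ and fraction field $L(T)$. Let $w$ be the associated valuation. This ring dominates the analogous local ring of $\sT^{0}_{\OO}$, which is likewise a discrete valuation ring, with fraction field $F(T)$ and with a uniformizer in $F$. Hence each element of $F(T)^{*}$ is the product of an element of $F^{*}$ and a unit at $\eta$, and (i) follows from \eqref{ram}. Translation by $t\in\sT^{0}(\OO)$ is a $B$-automorphism of $\sT^{0}_{B}$. It therefore fixes $\eta$ and preserves $w$, which gives (ii).
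\end{proof}

\section{Proof of Theorem \ref{main}}

Define a homomorphism $\theta\colon X\to\phi(T)$ by $\theta(x)=[N(x(\pi))]$. Lemma \ref{units} gives
\begin{equation}\label{theta}
[N(x(a))]=v(a)\,\theta(x)\qquad(x\in X,\ a\in L^{*}).
\end{equation}
Thus $\theta$ does not depend on $\pi$ and, by Lemma \ref{norm}, it is surjective. Every $\gamma\in\mathcal G$ normalizes $J$, so $\gamma N(x(\pi))=N((\gamma x)(\gamma\pi))$, and \eqref{theta} yields $\gamma\theta(x)=\theta(\gamma x)$. As $I$ acts trivially on $\phi(T)$, we obtain a surjection of $\g$-modules $\theta_{T}\colon X_{I}\to\phi(T)$.

Let $L'\supset L$ be another field as in the theorem, with uniformizer $\pi'$. Then $N_{L'/F}(x(\pi'))=N(x(N_{L'/L}\pi'))$, and $N_{L'/L}\pi'$ is a uniformizer of $L$ because $L'/L$ is totally ramified. Any two choices of $L$ lie in a third, so $\theta_{T}$ does not depend on $L$. If $h\colon T\to T'$ is a morphism of $K$-tori and $L$ splits both, then $h(N(x(\pi)))=N((h\circ x)(\pi))$. Hence $\theta_{T}$ is functorial. It remains to prove the following.

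\begin{proposition}\label{inj}
The map $\theta_{T}$ is injective.
\end{proposition}
\begin{proof}
Let $x\in X$ be such that $t=N(x(\pi))$ lies in $\sT^{0}(\OO)$. By \eqref{N}, every character $\chi$ satisfies
\begin{equation}\label{chi}
t^{*}\chi/\chi=\chi(t)=\prod_{\tau\in J}(\tau\pi)^{\langle\chi,\tau x\rangle}.
\end{equation}
Applying $w$ and Lemma \ref{val}(ii), we get $\langle\chi,\sum_{\tau}\tau x\rangle=0$ for all $\chi$, that is,
\begin{equation}\label{sum}
\sum_{\tau\in J}\tau x=0.
\end{equation}

It suffices to show that every homomorphism $X_{I}\to\Q/\Z$ kills the class of $x$. Since $X$ is free, such a homomorphism lifts to a homomorphism $\lambda\colon X\to\Q$, which takes integer values on all the elements $\sigma y-y$ with $\sigma\in J$ and $y\in X$. We must show that $\lambda(x)\in\Z$.

For $\sigma\in J$, define $\chi_{\sigma}\in X^{*}(T)$ by
\[
\langle\chi_{\sigma},y\rangle=\lambda(\sigma^{-1}y-y)\qquad(y\in X).
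\]
Written additively, $\chi_{\sigma}=\sigma\lambda-\lambda$. So $(\chi_{\sigma})$ is a $1$-cocycle of $J$ with values in $X^{*}(T)\subset L(T)^{*}$. By Hilbert's Theorem 90 for $L(T)/F(T)$, there is an $f\in L(T)^{*}$ with $\sigma f/f=\chi_{\sigma}$ for all $\sigma$. Set
\[
c=t^{*}f/f\in L(T)^{*},\qquad b=\prod_{\tau\in J}(\tau\pi)^{\lambda(\tau x-x)}\in L^{*}.
\]
Then $\sigma c/c=t^{*}\chi_{\sigma}/\chi_{\sigma}=\chi_{\sigma}(t)$. Reindexing the product gives $\sigma b=\prod_{\tau}(\tau\pi)^{\lambda(\sigma^{-1}\tau x-x)}$, so by \eqref{chi} we also have
\[
\sigma b/b=\prod_{\tau\in J}(\tau\pi)^{\lambda(\sigma^{-1}\tau x-\tau x)}=\prod_{\tau\in J}(\tau\pi)^{\langle\chi_{\sigma},\tau x\rangle}=\chi_{\sigma}(t).
\]
Therefore $c/b$ is fixed by $J$, i.e., it lies in $F(T)^{*}$, and $w(c/b)\in n\Z$ by Lemma \ref{val}(i). On the other hand, $w(c)=0$ by Lemma \ref{val}(ii), so \eqref{sum} gives
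\[
w(c/b)=-\sum_{\tau\in J}\lambda(\tau x-x)=n\lambda(x).
\]
Hence $\lambda(x)\in\Z$.
\end{proof}

This proves Theorem \ref{main}. As a consequence we recover the known description of $\sT^{0}(\OO)$ by norms of units; compare \cite[Corollary B.8.7]{kp}.

\begin{corollary}\label{cor}
We have $\sT^{0}(\OO)=N(X\otimes B^{*})$.
\end{corollary}
\begin{proof}
One inclusion is Lemma \ref{units}. By Lemma \ref{norm}, any $t\in\sT^{0}(\OO)$ can be written as $N(x(\pi)u)$ with $x\in X$ and $u\in X\otimes B^{*}$. Then $\theta(x)=0$, so $x$ is a sum of elements $\sigma y-y$ by Proposition \ref{inj}. For each of these, $N((\sigma y-y)(\pi))=N(y(\sigma^{-1}(\pi)/\pi))$ lies in $N(X\otimes B^{*})$.
\end{proof}

\begin{remark}\label{same}
Let us compare $\theta_{T}$ with the isomorphism $\beta_{T}\colon\phi(T)\to X_{I}$ of \cite[\S3]{bga}. Let $\alpha_{T}$ and $q_{T}$ be the maps from $\phi(T)$ and from $X_{I}$ to $\mathrm{Hom}(X^{*}(T)^{I},\Z)$ given by $\alpha_{T}([t])(\chi)=v(\chi(t))/n$ and $q_{T}(x)(\chi)=\langle\chi,x\rangle$. For $I$-invariant $\chi$ we have $\chi(N(x(\pi)))=N_{L/F}(\pi)^{\langle\chi,x\rangle}$, whence $\alpha_{T}\circ\theta_{T}=q_{T}$. By definition, $\beta_{T}$ is induced by $q_{Q}^{-1}\circ\alpha_{Q}$ for a certain morphism of tori $Q\to T$ such that $q_{Q}$ is bijective and $X_{*}(Q)\to X$ is surjective. Since $q_{Q}^{-1}\circ\alpha_{Q}=\theta_{Q}^{-1}$, functoriality gives $\beta_{T}=\theta_{T}^{-1}$.
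\end{remark}

\section{Application to the Cohomology of Tori}\label{coh}

The deduction below is that of \cite[\S4]{bga}, phrased in terms of Galois cohomology.

\begin{theorem}\label{cohthm}
If $\mathrm{cd}(k)\leq 1$, then $H^{r}(K,T)$ is canonically isomorphic to $H^{r}(k,X_{*}(T)_{I})$ for every $r\geq 1$, and both groups are zero for $r\geq 3$.
\end{theorem}
\begin{proof}
Passing to the limit over $L$ in Lemma \ref{norm} gives $H^{q}(I,T(\Ks))=0$ for $q\geq1$. Hence $H^{r}(K,T)=H^{r}(\g,T(F))$ by the Hochschild--Serre spectral sequence. Theorem \ref{main} and \eqref{phi} give an exact sequence of $\g$-modules
\[
0\to\sT^{0}(\OO)\to T(F)\to X_{I}\to 0,
\]
so the first assertion will follow once $H^{r}(\g,\sT^{0}(\OO))=H^{r}_{\text{\'et}}(A,\sT^{0})$ is shown to vanish for $r\geq 1$. In these degrees, a smooth commutative group scheme over a henselian local ring has the same cohomology as its special fiber \cite[Theorem 11.7]{dix}. We are thus reduced to $H^{r}(k,\sT^{0}_{k})$.

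By Corollary \ref{cor}, $\sT^{0}_{\kbar}$ is a quotient of a power of the affine group $\sU_{\kbar}$ from the proof of Lemma \ref{units}, so $\sT^{0}_{k}$ is affine. Since it is also smooth, connected and commutative, and $k$ is perfect, it is the product of a torus and an iterated extension of copies of $\G_{a}$ \cite[XVII, 4.1.3 and 7.2.1]{sga3}. The group $\G_{a}$ has no higher Galois cohomology. Neither does a $k$-torus, by the proof of Lemma \ref{norm}, because a perfect field with $\mathrm{cd}\leq1$ has dimension $\leq 1$ \cite[II, \S3.1, Proposition 6]{segc}. This proves the first assertion. The second holds because the strict cohomological dimension of $\g$ is at most $\mathrm{cd}(k)+1$ \cite[I, \S3.2, Proposition 13]{segc}.
\end{proof}

\end{document}
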